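\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Nonexistence and existence of electroweak balls]{Electroweak balls: nonexistence for a heavy Higgs boson and existence at prescribed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bosonic Weinberg--Salam equations have no stationary soliton with vanishing magnetic field, and in particular no spherically symmetric one, when $m_H\ge\frac{2\sqrt2}{3}m_W$. This covers the measured couplings, at which we also exclude a class of linearly polarized solitons without any spatial symmetry. When $\sin^2\theta_W<1/4$ and the Higgs boson is light, we obtain two spherically symmetric solitons at every frequency in an interval.
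\end{abstract}

\maketitle

\section{Introduction}

The stationary solutions of the bosonic sector of the Weinberg--Salam theory are the critical points of the action
\begin{multline}\label{action}
\mathcal A=\int_{\R^3}\Bigl(|B|^2+\kappa|\curl Y|^2+4|D\Phi|^2+\mu^2(1-|\Phi|^2)^2\\
-|D\zeta|^2-\kappa|\nabla y|^2-|(\zeta\cdot\tau-y)\Phi|^2\Bigr).
\end{multline}
Here $\Phi:\R^3\to\C^2$ is the Higgs field and $\tau=(\tau_1,\tau_2,\tau_3)$ are the Pauli matrices. The $SU(2)$ and $U(1)$ gauge fields have spatial components $W_i:\R^3\to\R^3$ and $Y_i:\R^3\to\R$, and time components $\zeta:\R^3\to\R^3$ and $y:\R^3\to\R$. We have set
\[
D_i\Phi=\partial_i\Phi-\tfrac{\mathrm i}2(W_i\cdot\tau-Y_i)\Phi,\qquad
D_i\zeta=\partial_i\zeta+W_i\times\zeta,
\]
and $|B|^2=\sum_{i<l}|\partial_iW_l-\partial_lW_i+W_i\times W_l|^2$. In these units the mass of the $W$ boson is $1$. The two parameters
\[
\mu=m_H/m_W>0,\qquad\kappa=\cot^2\theta
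\]
encode the Higgs mass and the weak mixing angle $\theta\in(0,\pi/2)$. Their measured values correspond to $\mu\approx1.56$ and $\sin^2\theta\approx0.22$. The energy is the integral \eqref{action} with all its terms counted positively.

We write $h=|\Phi|$ and, where $h\ne0$, $n=\Phi^\dagger\tau\Phi/h^2\in\mathbb S^2$. A \emph{soliton of frequency} $\omega\in[0,1]$ is a smooth solution of the Euler--Lagrange equations of \eqref{action} that has finite energy, satisfies
\begin{equation}\label{limits}
h\to1,\qquad y\to\omega,\qquad\zeta-yn\to0\qquad\text{as }|x|\to\infty,
\end{equation}
and is not gauge equivalent to the vacuum $\Phi=(1,0)$, $W=Y=0$, $\zeta=\omega e_3$, $y=\omega$. In a gauge where the time components decay, the charged $W$ field oscillates with frequency $\omega$, so that $\omega\le1$ means that this frequency does not exceed $m_W$. Negative frequencies are reached by changing the sign of $(\zeta,y)$.

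Nontopological solitons made of massive gauge bosons, akin to $Q$-balls \cite{col}, were proposed by Friedberg, Lee and Sirlin for an $SU(2)$ theory \cite{fls}; see \cite{hrs} for related Proca--Higgs models. In the Weinberg--Salam theory they were computed numerically by Herdeiro, Kunz, Kleihaus and Radu \cite{hkkr}, who call them \emph{electroweak balls}. Their solutions include a spherically symmetric family of electric type. The numerical continuation in \cite{hkkr} does not reach the measured couplings. The authors note that nothing analytical is known about the boundary of the domain of existence, and they ask whether their families really terminate or whether the obstruction comes from the numerics or from the ansatz.

We answer this question for all spherically symmetric solitons, and for two classes of solitons on which no spatial symmetry is imposed. A soliton is \emph{of electric type} if $B=0$ and $\curl Y=0$. It is \emph{linearly polarized} if, in some gauge,
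\begin{equation}\label{lin}
\Phi=(h,0)\text{ with }h>0,\qquad W_i=w_ie_2,\qquad Y_i=0,\qquad\zeta=(b,0,a),
\end{equation}
for a vector field $w$ and real functions $a,b$. It is moreover \emph{untwisted} if $a+\mathrm ib$ takes no value in $(-\infty,0]$. Radial, azimuthal and poloidal fields $w$ are all allowed in \eqref{lin}. When $\omega>0$, the last condition holds automatically for the fields with $b=0$ (Lemma~\ref{magnetic}).

\begin{theorem}\label{none}
Let $\theta\in(0,\pi/2)$ and $\omega\in[0,1]$.
\begin{itemize}
\item[(a)] If $\mu\ge\frac{2\sqrt2}3$, there is no soliton of electric type.
\item[(b)] If $\frac2{\sqrt3}\,\mu+\frac{\sqrt5}3\tan\theta\ge1$, there is no untwisted linearly polarized soliton.
\end{itemize}
\end{theorem}

Both conditions hold whenever $m_H\ge m_W$. We call a soliton spherically symmetric if the rotations, or their double cover $SU(2)$, lift to an action on the gauge bundle that preserves all the fields.

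\begin{corollary}\label{sm}
If $\mu\ge\frac{2\sqrt2}3$, and in particular at the measured couplings, there is no spherically symmetric soliton of any frequency $\omega\in[0,1]$.
\end{corollary}

Our second result shows that the family which terminates does exist for a light Higgs boson.

\begin{theorem}\label{two}
There exists a nonincreasing function $\mu_*:(0,\pi/6)\to(0,\frac{2\sqrt2}3]$, with $\lim_{\theta\to0}\mu_*(\theta)\ge1/2$, which has the following property. If $\mu<\mu_*(\theta)$, there is $\omega_*<1$ such that for every $\omega\in(\omega_*,1)$ there are two spherically symmetric solitons of electric type and of frequency $\omega$, one with $\mathcal A<0$ and one with $\mathcal A>0$.
\end{theorem}

Let us comment on the scope of these statements. They place the supremum of the Higgs masses that admit a spherical electroweak ball between $m_W/2$ and $\frac{2\sqrt2}3m_W$; we do not determine its exact value. Theorem~\ref{none}\,(a) allows the Higgs field to vanish and the solution to have any number of nodes, and neither part assumes stability or minimality. Some restriction on the magnetic field is to be expected, because of the sphaleron \cite{km} and its charged version \cite{sc}. Solitons with a nonzero magnetic field that are twisted, or that are not linearly polarized, are not covered.

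The angle $\pi/6$ in Theorem~\ref{two} has a simple origin. For wide and weak fields, and small $\mu$, the action reduces to a functional of Choquard--Pekar type \cite{lie}. In it the Higgs attraction has strength $1/4$ and the Coulomb repulsion has strength $\sin^2\theta$.

Theorem~\ref{none} starts from the scaling identity of Derrick and Poho\v zaev \cite{der,poh}, as do the nonexistence results for the Klein--Gordon--Maxwell system \cite{dm}. Here this identity has terms of both signs, and already at the quadratic level it is inconclusive when $\omega^2>8/9$. We complement it by testing the Gauss laws against a potential built from the Higgs field (Proposition~\ref{screen}). This bounds the electric terms by the Higgs energy. The remaining defect is removed in case (a) by a pointwise balance of currents, and in case (b) by an identity of Nehari type.

For Theorem~\ref{two} we eliminate the electrostatic potentials, following Benci and Fortunato \cite{bf}. The Coulomb repulsion then makes the reduced functional coercive on radial fields, a phenomenon found by Ruiz for the Schr\"odinger--Poisson equation \cite{rui}. A minimizer and a mountain-pass point give the two solutions.

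Section~\ref{sPre} collects the identities satisfied by all solitons. The two parts of Theorem~\ref{none} are proved in Sections~\ref{sEl} and~\ref{sLin}. In Section~\ref{sCon} we solve a truncated problem, and in Section~\ref{sLim} we remove the truncation and prove Theorem~\ref{two}.

\section{Preliminaries}\label{sPre}

In this section we consider an arbitrary soliton. Integrals are over $\R^3$ unless stated otherwise. Since $|(\zeta\cdot\tau-y)\Phi|=h|\zeta-yn|$, the action is $S+K+U-G-G'-M$, where
\begin{align*}
S&=\int|B|^2+\kappa|\curl Y|^2,&K&=4\int|D\Phi|^2,&U&=\mu^2\int(1-h^2)^2,\\
G&=\int|D\zeta|^2,&G'&=\kappa\int|\nabla y|^2,&M&=\int h^2|\zeta-yn|^2.
\end{align*}
Where $h\neq0$ there is a unique $V_i\in\R^3$ such that $D_i\Phi=h^{-1}(\partial_ih)\Phi+\frac{\mathrm i}2(V_i\cdot\tau)\Phi$. It satisfies
\begin{equation}\label{V}
h^2V_i=2\Im(\Phi^\dagger\tau D_i\Phi),\qquad4|D_i\Phi|^2=4(\partial_ih)^2+h^2|V_i|^2,\qquad|D_in|\le|V_i|.
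\end{equation}
The Euler--Lagrange equations for $\zeta$ and $y$ are the Gauss laws
\begin{equation}\label{gauss}
\sum_iD_iD_i\zeta=h^2(\zeta-yn),\qquad\kappa\Delta y=h^2(y-\zeta\cdot n).
\end{equation}
Their first consequence is a bound on the potentials.

\begin{proposition}\label{max}
We have $|\zeta|\le\omega$ and $|y|\le\omega$ in $\R^3$.
\end{proposition}

\begin{proof}
By Kato's inequality, $\Delta|\zeta|\ge h^2(|\zeta|-|y|)$ and $\kappa\Delta|y|\ge h^2(|y|-|\zeta|)$. For $\varepsilon>0$, the functions $\alpha=(|\zeta|-\omega-\varepsilon)_+$ and $\beta=(|y|-\omega-\varepsilon)_+$ have compact support by \eqref{limits}. Testing with them gives
\[
\int|\nabla\alpha|^2+\kappa|\nabla\beta|^2+h^2(|\zeta|-|y|)(\alpha-\beta)\le0 .
\]
All three terms are nonnegative, so $\alpha=\beta=0$.
\end{proof}

\begin{proposition}[Poho\v zaev identity]\label{poho}
We have $K+3U-S=G+G'+3M$.
\end{proposition}

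\begin{proof}
Replace $(\Phi,\zeta,y)$ by $(\Phi,\zeta,y)(x/\lambda)$ and $(W,Y)$ by $\lambda^{-1}(W,Y)(x/\lambda)$. The action becomes
\[
\lambda^{-1}S+\lambda(K-G-G')+\lambda^3(U-M).
\]
Its derivative at $\lambda=1$ is the integral of the trace of the stress tensor. This tensor is divergence free and bounded by a multiple of the energy density. We test it against $x\,\vartheta(x/R)$, with $\vartheta\in C^\infty_c$ equal to $1$ near $0$. Letting $R\to\infty$ shows that the integral of the trace vanishes.
\end{proof}

The next identity is the main tool for both parts of Theorem~\ref{none}.

\begin{proposition}\label{screen}
Let $f:[0,\infty)\to[0,1]$ be Lipschitz, with $f(0)=0$ and $f=1$ on $[1,\infty)$, and let $t\in[0,1]$. Writing $f$ for $f(h)$, we have
\[
G+G'+M=\omega\int\Bigl(D\zeta\cdot D(fn)+\kappa t\,\nabla y\cdot\nabla f-(1-t)h^2(\zeta\cdot n-y)(1-f)\Bigr).
\]
\end{proposition}

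\begin{proof}
By \eqref{V}, the map $fn$, extended by $0$ where $h=0$, is locally Lipschitz and $|D(fn)|\le C|D\Phi|$. Also $h(1-f)\le C|1-h^2|$, so the right-hand side is well defined. Set
\[
\eta=\zeta-\omega fn,\qquad\xi=y-\omega\bigl(1-t(1-f)\bigr).
\]
These functions tend to $0$ at infinity, and $D\eta,\nabla\xi\in L^2$. Hence $\eta,\xi\in L^6$. We multiply the two equations \eqref{gauss} by $\vartheta(x/R)\eta$ and $\vartheta(x/R)\xi$ and add them. The terms containing $\nabla\vartheta$ vanish as $R\to\infty$ by H\"older's inequality, and we obtain
\[
\int D\zeta\cdot D\eta+\kappa\nabla y\cdot\nabla\xi+h^2(\zeta-yn)\cdot(\eta-\xi n)=0.
\]
It remains to note that $\eta-\xi n=\zeta-yn+\omega(1-t)(1-f)n$.
\end{proof}

\section{Solitons of electric type}\label{sEl}

We now prove Theorem~\ref{none}\,(a). Since $\R^3$ is simply connected, a soliton of electric type can be written in a gauge where $W_i=0$ and $Y_i=0$. The Euler--Lagrange equation for $W_i$ then contains no derivative of $W$, and reads
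\begin{equation}\label{current}
2\Im(\Phi^\dagger\tau\partial_i\Phi)=-\zeta\times\partial_i\zeta .
\end{equation}
By \eqref{V} and Proposition~\ref{max}, this implies
\begin{equation}\label{balance}
h^2|V_i|\le|\partial_i\zeta|.
\end{equation}
We fix $k=8/3$ and define $f$ by
\[
(k+1)f(h)=
\begin{cases}
2\sqrt k\,h&\text{if }0\le h\le1/\sqrt k,\\
1+kh^2&\text{if }1/\sqrt k\le h\le1,\\
k+1&\text{if }h\ge1.
\end{cases}
\]
This profile is designed so that the following pointwise inequalities hold.

\begin{lemma}\label{point}
For a soliton of electric type in the above gauge, we have almost everywhere
\begin{gather}
4|\nabla\Phi|^2+k|\nabla\zeta|^2-(k+1)|\nabla\zeta\cdot\nabla(fn)|\ge\tfrac4{33}|\nabla h|^2,\label{p1}\\
(k-2)h^2|\zeta-yn|^2-(k+1)h^2|\zeta-yn|(1-f)\ge-\tfrac83(1-h^2)^2.\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
Almost everywhere on $\{h=0\}$ the gradients of $h$ and $fn$ vanish, so we may assume $h>0$. We prove \eqref{p1} separately for each partial derivative $\partial=\partial_i$. Put
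\[
E=|\partial\zeta|,\qquad p=|\partial\zeta\cdot n|,\qquad q=(E^2-p^2)^{1/2},\qquad s=h^2|V_i|,\qquad d=|\partial h|.
\]
Then $s\le E$ by \eqref{balance}. Since $\partial n\perp n$, \eqref{V} shows that the left-hand side is at least
\[
P=4d^2+\frac{s^2}{h^2}+kE^2-(k+1)f'pd-(k+1)\frac f{h^2}\,qs.
\]

If $h\le1/\sqrt k$, then
\[
P=3d^2+(d-\sqrt k\,p)^2+(s/h-\sqrt k\,q)^2\ge3d^2.
\]

If $1/\sqrt k\le h\le1$, let $\sigma=h^{-2}\in[1,k]$, so that $(k+1)f/h^2=\sigma+k$. Using $2qs\le q^2+s^2$, and then $\sigma\le k$ and $s\le E$, we get
\[
\sigma s^2+kE^2-(\sigma+k)qs\ge\frac{\sigma-k}2s^2+kE^2-\frac{\sigma+k}2q^2\ge\frac{\sigma+k}2p^2\ge\frac{k+1}2p^2.
\]
Since $(k+1)f'=2kh\le2k$, it follows that
\[
P\ge4d^2-2kpd+\frac{k+1}2p^2\ge\Bigl(4-\frac{2k^2}{k+1}\Bigr)d^2=\frac4{33}d^2.
\]

If $h\ge1$, then $f'=0$ and
\[
P\ge4d^2+h^{-2}\bigl(s^2+kE^2-(k+1)Es\bigr)=4d^2+h^{-2}(E-s)(kE-s)\ge4d^2.
\]
This proves \eqref{p1}.

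Inequality \eqref{p2} is clear when $h\ge1$. For $h\le1$ we claim that
\[
(k+1)h(1-f)\le k(1-h^2).
\]
If $h\ge1/\sqrt k$, the left-hand side equals $kh(1-h^2)$. Otherwise it is at most $(k+1)^2/(8\sqrt k)<1.1$, whereas $k(1-h^2)\ge k-1=5/3$. Completing the square in $h|\zeta-yn|$, we bound the left-hand side of \eqref{p2} from below by
\[
-\frac{k^2}{4(k-2)}(1-h^2)^2=-\frac83(1-h^2)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{none}\,(a)]
Assume that there is a soliton of electric type, so that $S=0$. We combine Proposition~\ref{poho} with $k+1$ times the identity of Proposition~\ref{screen}, taken with $t=0$:
\begin{multline*}
0=K+kG+kG'+(k-2)M+3U\\
-(k+1)\omega\int\Bigl(\nabla\zeta\cdot\nabla(fn)-h^2(\zeta\cdot n-y)(1-f)\Bigr).
\end{multline*}
Since $\omega\le1$, Lemma~\ref{point} yields
\[
0\ge\frac4{33}\int|\nabla h|^2+kG'+\Bigl(3\mu^2-\frac83\Bigr)\int(1-h^2)^2.
\]
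As $\mu^2\ge8/9$, we deduce that $h=1$ and $y=\omega$.

The second equation in \eqref{gauss} now gives $\zeta\cdot n=\omega$, so $\zeta=\omega n$ by Proposition~\ref{max}. By the first equation, $\zeta$ is harmonic and bounded, hence constant. Finally \eqref{balance} and \eqref{V} show that $\Phi$ is constant. The solution is thus the vacuum, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sm}]
In the radial gauge $\sum_ix_iW_i=0$, $\sum_ix_iY_i=0$, the lifted rotations act through a homomorphism $SU(2)\to SU(2)\times U(1)$ that does not depend on $x$. This homomorphism is either trivial or an isomorphism onto the first factor.

In the second case the element $-1$ fixes every point of $\R^3$ and maps $\Phi$ to $-\Phi$. Then $\Phi=0$, which contradicts \eqref{limits}. In the first case $W$ and $Y$ are rotation-invariant one-forms without radial component, so they vanish. The soliton is then of electric type, and Theorem~\ref{none}\,(a) applies.
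\end{proof}

\section{Linearly polarized solitons}\label{sLin}

In the presence of a magnetic field, the bound \eqref{balance} is lost and $S$ enters the Poho\v zaev identity with an unfavourable sign. The following inequality of Nehari type compensates for both.

For a field of the form \eqref{lin}, we set $z=a+\mathrm ib$ and $N=\int h^2|w|^2$. Then $n=e_3$, $|Dn|=|w|$, and
\[
S=\int|\curl w|^2,\quad K=4\int|\nabla h|^2+N,\quad G=\int|\nabla z+\mathrm iwz|^2,\quad M=\int h^2|z-y|^2.
\]

\begin{proposition}\label{nehari}
Every untwisted linearly polarized soliton satisfies $S+N\le G+M$.
\end{proposition}

\begin{proof}
Since $z\ne0$, Proposition~\ref{max} gives $\omega>0$. We can write $z=\rho e^{\mathrm i\chi}$ with smooth functions $\rho>0$ and $|\chi|<\pi$. By \eqref{limits}, $h$ and $\rho$ are bounded and bounded away from $0$, and $\chi\to0$ at infinity. The finiteness of the energy then implies that $w$, $\chi$, $\nabla\chi$ and $j=\rho^2(\nabla\chi+w)$ belong to $L^2$.

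The Euler--Lagrange equation for $w$, and the component of the first Gauss law orthogonal to $z$, are
\begin{equation}\label{wchi}
\curl\curl w+h^2w=j,\qquad\dive j=h^2\rho y\sin\chi .
\end{equation}
Testing them with $w$ and $\chi$ respectively, we get
\[
S+N=\int j\cdot w=\int\rho^2|\nabla\chi+w|^2+\int h^2\rho y\,\chi\sin\chi.
\]
The first integral on the right is at most $G$. For $|\chi|<\pi$ we have $0\le\chi\sin\chi\le2(1-\cos\chi)$, and
\[
|z-y|^2=(\rho-y)^2+2\rho y(1-\cos\chi).
\]
Hence $\rho y\chi\sin\chi\le|z-y|^2$, whatever the sign of $y$, and the second integral is at most $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{none}\,(b)]
Assume that such a soliton exists. Adding twice the inequality of Proposition~\ref{nehari} to the identity of Proposition~\ref{poho}, we obtain
\begin{equation}\label{up}
S+4\int|\nabla h|^2+3N+3U\le3G+G'+5M.
\end{equation}

We apply Proposition~\ref{screen} with $f=\min\{h,1\}$ and $t=\min\{1,\frac{\sqrt5}3\tan\theta\}$. With this choice $\frac95\kappa t^2\le1$ and $|D(fn)|^2\le|\nabla f|^2+h^2|w|^2$. By Young's inequality,
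\begin{align*}
6|D\zeta\cdot D(fn)|&\le3|D\zeta|^2+3|\nabla f|^2+3h^2|w|^2,\\
6\kappa t|\nabla y\cdot\nabla f|&\le5\kappa|\nabla y|^2+|\nabla f|^2,\\
6(1-t)h^2|a-y|(1-f)&\le h^2|z-y|^2+9(1-t)^2h^2(1-h)_+^2.
\end{align*}
Multiplying the identity of Proposition~\ref{screen} by $6$ and using $\omega\le1$, we find
\[
3G+G'+5M\le4\int|\nabla h|^2+3N+9(1-t)^2\int h^2(1-h)_+^2.
\]
Together with \eqref{up}, this gives
\[
S+3\mu^2\int(1-h^2)^2\le9(1-t)^2\int h^2(1-h)_+^2.
\]
The assumption of the theorem means that $9(1-t)^2\le12\mu^2$. Moreover $4h^2(1-h)_+^2<(1-h^2)^2$ wherever $h\ne1$. Therefore $h=1$ and $S=0$.

Now $f=1$, and Proposition~\ref{screen} gives $G+G'+M\le\frac12(G+N)$. Proposition~\ref{nehari} gives $N\le G+M$. Hence $G'=M=0$, that is, $z=y=\omega$. By \eqref{wchi}, $\omega^2\dive w=0$ with $\omega>0$. Since also $\curl w=0$ and $w\in L^2$, we get $w=0$. The solution is the vacuum, which is a contradiction.
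\end{proof}

We close the section with the fact announced in the introduction.

\begin{lemma}\label{magnetic}
A linearly polarized soliton with $\omega>0$ and $b=0$ is untwisted.
\end{lemma}

\begin{proof}
The Gauss laws give
\[
-\Delta a+|w|^2a+h^2(a-y)=0,\qquad-\kappa\Delta y+h^2(y-a)=0.
\]
We test them with $\min\{a,0\}$ and $\min\{y,0\}$, which have compact support, and add. All the resulting terms are nonnegative, so $a\ge0$ and $y\ge0$. The strong maximum principle then gives $a>0$.
\end{proof}

\section{Construction of approximate solitons}\label{sCon}

We turn to Theorem~\ref{two}. We look for radial solutions of the form
\begin{equation}\label{ansatz}
W_i=0,\qquad Y_i=0,\qquad\Phi=(\Re u,\Im u),\qquad\zeta=(\Im z,0,\Re z),
\end{equation}
with $u$ and $z$ complex valued. For such fields $|(\zeta\cdot\tau-y)\Phi|=|z\bar u-yu|$.

Let $\mathcal H_R$ be the affine space of radial functions $u\in1+H^1_0(B_R,\C)$, extended by $1$ outside $B_R$. Only $u$ is truncated, while the potentials are defined on the whole space. For $u\in\mathcal H_R$ we set
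\begin{gather*}
\mathcal E(u)=\int4|\nabla u|^2+\mu^2(1-|u|^2)^2,\\
\mathcal I(u)=\min\int|\nabla z|^2+\kappa|\nabla y|^2+|z\bar u-yu|^2,\qquad\mathcal J(u)=\mathcal E(u)-\omega^2\mathcal I(u).
\end{gather*}
The minimum is taken over complex $z$ and real $y$ such that $z-1,y-1\in\dot H^1(\R^3)$ and $z-y\in L^2(\R^3)$.

We have $z\bar u-yu=(z-y)+z(\bar u-1)-y(u-1)$. By Sobolev's inequality, the functional to be minimized is therefore quadratic and coercive, with coefficients that depend smoothly on $u$. Its minimizer is unique, radial and a smooth function of $u$. Projecting $z$ on the unit disk and $y$ on $[-1,1]$ does not increase the functional, so the minimizer satisfies $|z|\le1$ and $|y|\le1$.

In particular $\mathcal J\in C^1(\mathcal H_R)$, and $\mathcal J'(u)$ is the sum of $-8\Delta u$ and of a compact map. If $u$ is a critical point and $(z,y)$ is $\omega$ times the above minimizer, then
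\begin{equation}\label{sys}
\left\{
\begin{aligned}
4\Delta u&=2\mu^2(|u|^2-1)u-(|z|^2+y^2)u+2yz\bar u&&\text{in }B_R,\\
\Delta z&=|u|^2z-yu^2&&\text{in }\R^3,\\
\kappa\Delta y&=|u|^2y-\Re(z\bar u^2)&&\text{in }\R^3,
\end{aligned}
\right.
\end{equation}
and $\mathcal J(u)$ is the action of the field \eqref{ansatz}.

We define $\mu_*(\theta)$ as the supremum of the values $\mu>0$ for which $\mathcal E(u)<\mathcal I(u)$ for some $R$ and some $u\in\mathcal H_R$. Since $\mathcal I$ is nondecreasing in $\kappa$, the function $\mu_*$ is nonincreasing.

\begin{proposition}\label{approx}
If $\mu<\mu_*(\theta)$, there is $\omega_*<1$ with the following property. For every $\omega\in(\omega_*,1)$ there are $C,R_0>0$ such that, for all $R\ge R_0$, the functional $\mathcal J$ has critical points $u_R^\pm\in\mathcal H_R$ with
\[
\mathcal E(u_R^\pm)\le C,\qquad1/C\le\pm\mathcal J(u_R^\pm)\le C.
\]
\end{proposition}

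The proof rests on one lower bound, which gives both the mountain-pass geometry and the coercivity.

\begin{lemma}\label{coercive}
If $\omega\in(0,1)$, there is $C$ independent of $R$ such that for all $u\in\mathcal H_R$,
\[
\mathcal J(u)\ge(1-\omega)\mathcal E(u)-C\min\bigl\{\mathcal E(u)^3,\mathcal E(u)^{1/2}\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $h=|u|$, $n=u^2/h^2$ and $\tilde z=\min\{1,h/\sqrt\omega\}\,n$. Since $4|\nabla u|^2=4|\nabla h|^2+h^2|\nabla n|^2$, we have $\omega|\nabla\tilde z|^2\le4|\nabla u|^2$.

We first use $(\tilde z,1)$ as a competitor in $\mathcal I$. The function $\tilde z\bar u-u$ is bounded by $1$ and vanishes where $h\ge\sqrt\omega$. By Sobolev's inequality,
\[
\omega^2\mathcal I(u)\le\omega\mathcal E(u)+|\{h<\sqrt\omega\}|\le\omega\mathcal E(u)+C\mathcal E(u)^3.
\]

Next, let $\varrho\ge0$ be the smallest radius outside of which $h\ge\sqrt\omega$. If $\varrho>0$, then $h(\varrho)=\sqrt\omega$, and
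\[
\mathcal E(u)\ge4\pi\varrho^2\int_\varrho^\infty4\mu|h'||1-h^2|\,dr\ge16\pi\mu\varrho^2\int_{\sqrt\omega}^1(1-s^2)\,ds.
\]
In all cases $\varrho\le C\mathcal E(u)^{1/2}$. We use the competitor $(\eta\tilde z,\eta)$ with $\eta=(1-\varrho/|x|)_+$. Where $\eta>0$ we have $\tilde z=n$. Thus the coupling term vanishes, and $|\nabla(\eta\tilde z)|^2\le|\nabla\eta|^2+|\nabla\tilde z|^2$. Since $\int|\nabla\eta|^2=4\pi\varrho$, we conclude that
\[
\omega^2\mathcal I(u)\le\omega\mathcal E(u)+4\pi(1+\kappa)\varrho\le\omega\mathcal E(u)+C\mathcal E(u)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
Choose $R_0$ and $u_0\in\mathcal H_{R_0}$ with $\mathcal E(u_0)<\mathcal I(u_0)$, and let $\omega_*=(\mathcal E(u_0)/\mathcal I(u_0))^{1/2}$. For $\omega\in(\omega_*,1)$ we have $\mathcal J(u_0)<0=\mathcal J(1)$.

By Lemma~\ref{coercive}, $\mathcal J$ is bounded from below and coercive, uniformly in $R$. In view of the form of $\mathcal J'$, it satisfies the Palais--Smale condition on $\mathcal H_R$. It therefore has a minimizer $u_R^-$, and $\mathcal J(u_R^-)\le\mathcal J(u_0)$.

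The same lemma gives $\delta>0$, independent of $R$, such that $\mathcal J\ge\frac12(1-\omega)\mathcal E$ when $\mathcal E\le\delta$. The mountain pass theorem \cite{ar} provides a critical point $u_R^+$. Its level lies between $\frac12(1-\omega)\delta$ and the maximum of $\mathcal J$ on the segment from $1$ to $u_0$. The bound on $\mathcal E(u_R^\pm)$ follows from Lemma~\ref{coercive}.
\end{proof}

It remains to check that the assumption of Proposition~\ref{approx} can be satisfied.

\begin{lemma}\label{mustar}
We have $\mu_*(\theta)>0$ for $\theta<\pi/6$, and $\lim_{\theta\to0}\mu_*(\theta)\ge1/2$.
\end{lemma}

\begin{proof}
Let $u=he^{\mathrm i\varphi/2}$, where $h>0$ and the functions $h-1$ and $\varphi$ are radial and in $C^\infty_c$. We set
\[
w=\nabla\varphi,\qquad s=\sin\theta,\qquad\mathcal D(w)=\int|w|^2(-\Delta)^{-1}|w|^2,
\]
and we let $\alpha\in\dot H^1$ solve $\Delta\alpha=s^2|w|^2$.

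For an admissible pair $(z,y)$, write $z=(a+\mathrm ib)e^{\mathrm i\varphi}$. The integrand of $\mathcal I$ becomes
\[
|\nabla b+aw|^2+|\nabla a-bw|^2+\kappa|\nabla y|^2+h^2(a-y)^2+h^2b^2.
\]
We apply $|X|^2\ge2X\cdot Z-|Z|^2$ to the first three squares, with $Z=w$, $\nabla\alpha$ and $\nabla\alpha$ respectively. We then integrate by parts and use $(1+\kappa)s^2=1$. The integral is at least
\[
\int\Bigl(|w|^2+2(1-s^2)|w|^2(a-y)-2b(\dive w+w\cdot\nabla\alpha)+h^2(a-y)^2+h^2b^2\Bigr)-s^2\mathcal D(w).
\]
Minimizing pointwise in $a-y$ and $b$, we arrive at
\begin{multline}\label{test}
\mathcal E(u)-\mathcal I(u)\le\int\Bigl(4|\nabla h|^2+\mu^2(1-h^2)^2+(h^2-1)|w|^2\\
+\frac{|w|^4+(\dive w+w\cdot\nabla\alpha)^2}{h^2}\Bigr)+s^2\mathcal D(w).
\end{multline}
Fix a nonzero radial function $\varphi_0\in C^\infty_c$ and let $w_0=\nabla\varphi_0$.

Assume first that $s^2<1/4$. For a radial $\psi\in C^\infty_c$, we take $\varphi(x)=\delta\varphi_0(\delta x)$, $h(x)=1-\delta^2\psi(\delta x)$ and $\mu=\delta^2$. As $\delta\to0$, the right-hand side of \eqref{test} is
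\[
\delta^3\Bigl(\int\bigl(4|\nabla\psi|^2-2\psi|w_0|^2+(\dive w_0)^2\bigr)+s^2\mathcal D(w_0)\Bigr)+O(\delta^5).
\]
The infimum over $\psi$ of the coefficient of $\delta^3$ is
\[
\int(\dive w_0)^2-\Bigl(\frac14-s^2\Bigr)\mathcal D(w_0).
\]
This is negative once $\varphi_0$ has been multiplied by a large constant. Hence $\mu_*(\theta)>0$.

Assume now that $\mu<1/2$. We take $\varphi(x)=\varepsilon L\varphi_0(x/L)$ and $h(x)=1-\varepsilon^2|w_0(x/L)|^2$. When $s=0$, the right-hand side of \eqref{test} equals
\[
\varepsilon^4L^3(4\mu^2-1)\int|w_0|^4+O(\varepsilon^6L^3+\varepsilon^2L).
\]
This is negative if we choose first $\varepsilon$ small and then $L$ large. By continuity it remains negative for small $s$, so that $\mu_*(\theta)\ge\mu$ for small $\theta$.
\end{proof}

\section{From approximate solitons to solitons}\label{sLim}

We now let $R\to\infty$. To keep the two solutions distinct and nontrivial, we need the action to pass to the limit.

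\begin{proposition}\label{conv}
Let $\omega\in(0,1)$, and let $u_R\in\mathcal H_R$ be critical points of $\mathcal J$ such that $\mathcal E(u_R)$ and $\mathcal J(u_R)$ are bounded. Along a sequence $R\to\infty$, the corresponding fields \eqref{ansatz} converge in $C^\infty_{\mathrm{loc}}$ to a radial finite-energy solution of the Euler--Lagrange equations of \eqref{action}. This solution satisfies \eqref{limits}, and its action is $\lim\mathcal J(u_R)$.
\end{proposition}

\begin{proof}
We drop the index $R$; all constants are independent of $R$. Both $\mathcal E(u)$ and $\mathcal I(u)$ are bounded, so the energy is bounded. The radial lemma \cite{str} gives
\begin{equation}\label{radial}
|u-1|+|z-\omega|+|y-\omega|\le C|x|^{-1/2}.
\end{equation}
By elliptic regularity, a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a solution of \eqref{sys} in $\R^3$. The limit has finite energy and satisfies \eqref{limits}.

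The first two equations in \eqref{sys} show that $2\Im(\bar u\nabla u)-\Im(\bar z\nabla z)$ is divergence free in $B_R$. This vector field is radial and regular at the origin, so
\begin{equation}\label{noether}
2\Im(\bar u\nabla u)=\Im(\bar z\nabla z)\qquad\text{in }B_R.
\end{equation}
For a field of the form \eqref{ansatz}, this is the second component of \eqref{current}. The other two components are trivially satisfied, and so is the equation for $Y_i$, which is $\Im(\Phi^\dagger\partial_i\Phi)=0$. The equations for $\Phi$, $\zeta$ and $y$ reduce to \eqref{sys}. The limit therefore solves the full system.

It remains to show that the energy outside a large ball is small, uniformly in $R$. By \eqref{radial} there is $r_0$ such that for $|x|\ge r_0$ we can write
\[
u=he^{\mathrm i\varphi/2},\qquad z=\rho e^{\mathrm i(\varphi+\chi)},
\]
with $h^2\ge(1+\omega^2)/2$, $\rho,y\in[\omega/2,\omega]$ and $|\varphi|+|\chi|\le1$. In this region $\chi$ and $h-1$ are bounded in $H^1$. With $j=\rho^2\nabla(\varphi+\chi)$, the last two equations in \eqref{sys} read
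\begin{gather}
\dive j=h^2\rho y\sin\chi,\label{e1}\\
\Delta\rho=\rho^{-3}|j|^2+h^2(\rho-y\cos\chi),\qquad\kappa\Delta y=h^2(y-\rho\cos\chi).\label{e2}
\end{gather}
In $B_R$, equation \eqref{noether} means that $j=h^2\nabla\varphi$. Outside $B_R$ we have $\varphi=0$. Thus $j=A\nabla\chi$, where
\[
A=\frac{\rho^2h^2}{h^2-\rho^2}\quad\text{in }B_R,\qquad A=\rho^2\quad\text{outside }B_R.
\]
Because $\omega<1$, we have $1/C\le A\le C$ and $|\nabla\varphi|\le C|\nabla\chi|$.

For $T\ge r_0$, let $\vartheta_T$ be a cut-off that vanishes in $B_T$, equals $1$ outside $B_{2T}$, and satisfies $|\nabla\vartheta_T|\le2/T$. Testing \eqref{e1} with $\vartheta_T^2\chi$ gives
\[
\int_{|x|>2T}|\nabla\chi|^2+\chi^2+|\nabla\varphi|^2+|j|^2\le CT^{-2}.
\]
Next we test \eqref{e2} with $\vartheta_{2T}^2(\rho-\omega)$ and $\vartheta_{2T}^2(y-\omega)$, and add. The terms with the factor $h^2$ combine into $h^2(\rho-y)^2+O(\chi^2)$, so
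\[
\int_{|x|>4T}|\nabla\rho|^2+|\nabla y|^2+(\rho-y)^2\le CT^{-2}+C\int_{2T<|x|<4T}\frac{(\rho-\omega)^2+(y-\omega)^2}{|x|^2}.
\]
By Hardy's inequality, the sum of the last integrals over dyadic values of $T$ is bounded. Hence, for every $\varepsilon>0$, there is $T_\varepsilon$ independent of $R$ such that both displayed quantities are at most $\varepsilon$ for some $T\le T_\varepsilon$.

Finally, for $r_0<|x|<R$ we have
\[
4\Delta h=h|\nabla\varphi|^2+2\mu^2h(h^2-1)-h|\rho e^{\mathrm i\chi}-y|^2.
\]
We test this equation with $\vartheta_{4T}^2(h-1)$, which vanishes outside $B_R$, and obtain
\[
\int_{|x|>8T}|\nabla h|^2+(h-1)^2\le C(\varepsilon+T^{-2}).
\]
The energy outside a large ball is thus uniformly small. Together with the local convergence, this gives the convergence of the action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By Lemma~\ref{mustar}, the nonincreasing function $\mu_*$ is positive on $(0,\pi/6)$ and has the required limit. Let $\mu<\mu_*(\theta)$ and $\omega\in(\omega_*,1)$. We apply Proposition~\ref{conv} to the two families $u_R^\pm$ of Proposition~\ref{approx}. This yields two radial solutions of electric type, with actions at most $-1/C$ and at least $1/C$. The action is gauge invariant and vanishes at the vacuum, so they are two distinct solitons. By Theorem~\ref{none}\,(a), their existence also shows that $\mu_*(\theta)\le\frac{2\sqrt2}3$.
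\end{proof}

\end{document}
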